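\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\dm}{\Diamond}
\newcommand{\pl}{\langle\parallel\rangle}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NE}{\textup{\textsc{NExpTime}}}
\newcommand{\TNE}{\textup{\textsc{3NExpTime}}}
\newcommand{\st}[1]{\mathsf{#1}}

\title{Decidability and complexity of the modal logic of affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane of points and lines can be read as a two-sorted Kripke frame, so every class of planes has a modal logic. Venema showed that the logic of projective planes is finitely axiomatisable and decidable. Hodkinson and Hussain showed that the logic of affine planes, which has a further modality for parallelism, is not finitely axiomatisable. Here we prove that the logic of affine planes is decidable, and that its satisfiability problem is complete for nondeterministic triply exponential time. For the upper bound we show that every satisfiable formula has a model which is built freely over a finite core. For the lower bound we show that modal formulae can multiply the cardinalities of finite sets, and we use this to count triangles. The same bounds hold for projective planes as soon as the language contains a nominal.

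\medskip
\noindent\emph{Keywords:} modal logic, affine plane, projective plane, hybrid logic, decidability, complexity.
\end{abstract}

\section{Introduction}

The simplest presentation of plane geometry uses two sorts of objects, points and lines, and a relation of incidence between them. Such a structure is a Kripke frame, and there is a natural modal language for it. Some formulae are evaluated at points and others at lines. The formula~$\dm\varphi$ holds at a point if $\varphi$~holds at some line through that point, and it holds at a line if $\varphi$~holds at some point on that line. Modal languages for incidence and parallelism have been studied since the 1990s~\cite{BFTV97,Ven99,BalGor02}; see~\cite{BGKV07} for a survey. The two basic classes of planes are the following.

\begin{defi}[projective and affine plane]
In a \emph{projective plane}, two distinct points lie on exactly one line, two distinct lines meet in exactly one point, and there is a \emph{quadrangle}, i.e.\ four points of which no three are collinear.

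Call two lines \emph{parallel} if they are equal or have no common point. In an \emph{affine plane}, two distinct points lie on exactly one line, each point lies on exactly one parallel to each line, and there are three non-collinear points.
\end{defi}

The projective case was settled by Venema~\cite{Ven99}. He showed that the modal language cannot tell ``exactly one'' from ``at least one'' in the axioms above: every frame in which joins and meets exist is a bounded morphic image of a projective plane. The logic is finitely axiomatisable, and its satisfiability problem is \NE-complete. Goldblatt~\cite{Gol21} has since adapted the method to one-sorted projective and elliptic planes.

For affine planes the language also has a modality~$\pl$, where $\pl\varphi$ holds at a line if $\varphi$~holds at some parallel line. An affine plane is just a projective plane with one line removed, so one might expect the two logics to behave alike. However, Hodkinson and Hussain~\cite{HodHus08} proved that the logic of affine planes is not finitely axiomatisable. The logic is recursively enumerable because affine planes are defined by a first-order sentence. As far as we are aware, its decidability has remained open.

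The difficulty is that the removed line acts as a \emph{nominal}, that is, a formula true at exactly one element. From one nominal we can define as many as we like (Lem.~\ref{lem-translation}), and with nominals the word ``exactly'' does matter. For example, the condition
\[
\dm\ell\ \leftrightarrow\ p_0\lor\dots\lor p_q
\]
on a line nominal~$\ell$ and nominals $p_0,\dots,p_q$ for distinct points can hold at every point of a plane only if that plane has order~$q$. A decision procedure must therefore determine, among other things, whether a projective plane of a given order exists.

In this paper we show that the modal logic of affine planes is decidable and that its satisfiability problem is \TNE-complete (Cor.~\ref{cor-main}). Thus parallelism costs exactly two exponentials.

Let us relate the proofs to earlier work. We build planes by adding missing joins and meets one at a time. This is the free completion of Hall~\cite{Hal43}, in the labelled step-by-step form used in~\cite{Ven99} and applied to affine planes in~\cite{HodHus08}. In Venema's construction every element of the given frame can be duplicated. Here some elements cannot, and we keep them in a finite \emph{core}, much as the kings and their court are kept in the small model construction for two-variable logic~\cite{GKV97}. The new problem is that the join of two core points may have to enter the core too, while closing the core under joins and meets will usually make it infinite. We show that exponentially many rounds of closure suffice (Lem.~\ref{lem-core}). Each round raises the size of the core to a constant power, which gives the triple exponential.

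The lower bound uses three classical ideas: von Staudt's constructions of sums and products, the counting argument behind Bruck's bound on the order of a subplane (see~\cite{HugPip73} for both), and Goodman's count of monochromatic triangles~\cite{Goo59}. Together they allow a modal formula to constrain the composition of binary relations on a very large finite set. The last step, from linear orders to a grid, is in the spirit of Otto~\cite{Ott01}.

\section{Preliminaries}\label{sec-prelim}

We write $\exp_3(n)$ for $2^{2^{2^n}}$. The class \TNE\ consists of the problems accepted by a nondeterministic Turing machine in time $\exp_3(p(n))$ for some polynomial~$p$.

\subsection*{Notation}
\begin{itemize}
\item An \emph{element} is a point or a line. These are the two \emph{sorts}.
\item $\varphi,\psi$ denote formulae.
\item Propositional variables are written as capital letters and nominals as small letters. In a given model we use the same symbol for a formula and for the set where it holds, and likewise for a nominal and the element that it names.
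\item Accordingly we often write $\cap$, $\cup$ and $\setminus$ for the Boolean connectives.
\end{itemize}

\subsection{Partial planes}

\begin{defi}[partial plane]
A \emph{partial plane} is a bipartite graph, with the points on one side and the lines on the other, in which two distinct elements have at most one common neighbour. Equivalently, it has no $4$-cycle.
\end{defi}

We write $N(x)$ for the set of neighbours of~$x$, and $N(X)=\bigcup_{x\in X}N(x)$. A partial plane remains one if we add a new element with one neighbour, or with two neighbours of the same sort that had no common neighbour before.

In a projective plane, distinct elements $x,y$ of the same sort have a unique common neighbour~$x\cdot y$, and every element has at least three neighbours. Put
\[
\cl(X)=X\cup\{x\cdot y\mid x,y\in X\text{ distinct and of the same sort}\}.
\]
This is a single round of closure, so $|\cl(X)|\le|X|^2$. An element outside $\cl(X)$ has at most one neighbour in~$X$.

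The affine planes are exactly the structures obtained from a projective plane by deleting a line~$\infty$ and its points. Two of the remaining lines are parallel iff they meet~$\infty$ in the same point~\cite{HugPip73}.

\subsection{The affine and the hybrid language}

Every formula has a sort. \emph{Affine formulae} are built from variables of both sorts using $\lnot$ and~$\land$ (within a sort), $\dm$~(which changes the sort) and~$\pl$ (on line formulae). They are interpreted in affine planes as in the Introduction. \emph{Hybrid formulae} are built from variables and nominals of both sorts using $\lnot$, $\land$ and~$\dm$. They are interpreted in projective planes, with every nominal true at exactly one element. As usual $\Box=\lnot\dm\lnot$. A formula is \emph{satisfiable} if it holds at some element of some plane of the appropriate kind under some valuation.

In both kinds of plane, $\Box^4\varphi$ holds at an element iff $\varphi$ holds at all elements of that sort. So the inclusion $\varphi\subseteq\psi$ is expressed by a point formula, namely $\Box^4(\varphi\to\psi)$ or $\Box^5(\varphi\to\psi)$. A \emph{statement} is a Boolean combination of inclusions. Its truth does not depend on the point of evaluation.

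\begin{lem}[translation]\label{lem-translation}
The satisfiability problems for affine formulae, for hybrid formulae, and for hybrid formulae with a single nominal reduce to each other in polynomial time.
\end{lem}
\begin{proof}
By duality we may take the single nominal to be a line nominal~$\infty$.

\emph{From affine to hybrid formulae.} Let $\alpha$ be $\lnot\dm\infty$ or~$\lnot\infty$, according to the sort required. Let $(\cdot)^*$ fix the variables, commute with the Boolean connectives, and satisfy
\[
(\dm\psi)^*=\dm(\alpha\land\psi^*),\qquad (\pl\psi)^*=\dm(\dm\infty\land\dm(\alpha\land\psi^*)).
\]
Then $\varphi$ is satisfiable iff $\alpha\land\varphi^*$ is.

\emph{From many nominals to one.} Let $\st{Next}(X,Y)$ state, for fresh variables $U,V$, that $U,V,X$ are pairwise disjoint, that $U,V$ are non-empty, and that $Y=\dm U\cap\dm V\subseteq\dm X$. Suppose that it holds and $X=\{x\}$. For $u\in U$ and $v\in V$ the element $u\cdot v$ is adjacent to~$x$, so $u\cdot x=u\cdot v=v\cdot x$. Hence all the elements $u\cdot v$ coincide and $Y$~is a singleton. Conversely, if $y\in N(x)$, then two other neighbours of~$y$ witness $\st{Next}(\{x\},\{y\})$. Every line is reached from~$\infty$ by a walk of length~$2$, and every point by a walk of length~$3$. So each nominal can be replaced by a variable that is linked to a fresh nominal~$\infty$ by a chain of two or three $\st{Next}$ statements.

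\emph{From one nominal to affine formulae.} For each subformula~$\psi$ of the given formula~$\varphi$ take a variable~$A_\psi$ of the same sort and a line variable~$I_\psi$. The former records the value of~$\psi$ on the affine part. For a point formula~$\psi$, the latter records at each line the value of~$\psi$ at the point at infinity of that line. For a line formula~$\psi$, it records the value of~$\psi$ at~$\infty$. State that $A$ and~$I$ commute with the Boolean connectives, that $A_\infty=\bot$ and $I_\infty=\top$, and (for the subformulae that occur)
\begin{align*}
I_\psi&=\pl I_\psi, & A_{\dm\psi}&=\dm A_\psi\cup I_\psi, & I_{\dm\psi}&=\dm^4 I_\psi &&(\psi\text{ a point formula}),\\
I_\psi&=\Box^4 I_\psi, & A_{\dm\psi}&=\dm A_\psi, & I_{\dm\psi}&=\pl A_\psi\cup I_\psi &&(\psi\text{ a line formula}).
\end{align*}
The first column says that $A_\psi$ and $I_\psi$ together describe a subset of the projective completion. The other conditions are the truth definition in that completion. So $\varphi$~is satisfiable iff these statements can hold together with ``$A_\varphi\ne\emptyset$ or $I_\varphi\neq\emptyset$''.
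\end{proof}

From now on we work with hybrid formulae and projective planes.

\section{Certificates for satisfiability}\label{sec-cert}

Throughout this section and the next, fix a hybrid formula~$\varphi$ of length~$n$.

A \emph{type} consists of a sort and a set~$s$ of subformulae of~$\varphi$ of that sort which respects the Boolean connectives: $\lnot\psi\in s$ iff $\psi\notin s$, and $\psi\land\psi'\in s$ iff $\psi,\psi'\in s$, for all such subformulae. The number~$t$ of types is at most $2^{n+1}$. Types $s,s'$ of opposite sorts are \emph{compatible} if, for every subformula~$\dm\psi$, $\psi\in s'$ implies $\dm\psi\in s$ and $\psi\in s$ implies $\dm\psi\in s'$.

A partial plane is \emph{typed} if each element~$x$ carries a type $\tp(x)$ of its own sort and adjacent elements have compatible types. The element~$x$ is \emph{saturated} if for every $\dm\psi\in\tp(x)$ it has a neighbour whose type contains~$\psi$. A \emph{typed model} is a typed projective plane in which every element is saturated, every nominal of~$\varphi$ is in the type of exactly one element, and $\varphi$~is in the type of some element. By induction on subformulae, $\varphi$~is satisfiable iff it has a typed model.

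We will build a typed model over a finite set~$F$, the \emph{core}. The construction remembers only two things about an element outside the core: its type and its neighbours in the core.

\begin{defi}[profile]
Let $F$ be a subset of a typed partial plane. A \emph{profile} is either an element of~$F$, or a pair $(s,a)$ where $s$ is a type and $a\subseteq F$ consists of elements of the opposite sort. The \emph{profile of an element}~$x$ is $x$~itself if $x\in F$, and $(\tp(x),N(x)\cap F)$ otherwise.

Each profile~$\pi$ has a type $\tp(\pi)$, hence a sort, and a \emph{trace} $\tr(\pi)$. For $\pi=(s,a)$ the type is~$s$ and the trace is~$a$. For $\pi\in F$ the trace is $N(\pi)\cap F$.
\end{defi}

A seed describes an element at the moment when it is added.

\begin{defi}[seed]
A \emph{seed} is a pair $(s,P)$, where $s$ is a type containing no nominal and $P$ is a set of one or two profiles whose types are compatible with~$s$, with $|P\cap F|\le1$. The \emph{profile of the seed} is $(s,P\cap F)$. An element $x\notin F$ \emph{realises} the seed if $\tp(x)=s$ and $P$ is the set of profiles of the neighbours of~$x$.
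\end{defi}

\begin{defi}[certificate]
A \emph{certificate} consists of a finite typed partial plane~$B$, a set $F\subseteq B$ and a set~$\cL$ of seeds with the following properties. Here $\cP$ denotes the set of profiles of the elements of~$B$ and of the seeds in~$\cL$.
\begin{description}
\item[(C1)] Every nominal of~$\varphi$ is in the type of exactly one element of~$B$, and $\varphi$ is in the type of some element. There are four points in~$B$ whose six pairs are joined by six distinct lines. Any two distinct elements of~$F$ of the same sort have a common neighbour in~$B$. Every element of~$B$ is saturated or realises a seed in~$\cL$.

\item[(C2)] If $\pi,\rho\in\cP$ (possibly equal) have the same sort and disjoint traces, and $\rho\notin F$, then $(s,\{\pi,\rho\})\in\cL$ for some~$s$.

\item[(C3)] Let $(s,P)\in\cL$ have profile~$\zeta$. Then there are seeds $(s_j,\{\zeta\}\cup a_j)\in\cL$ with $a_j\subseteq F$, for $j=1,\dots,k$ and some $0\le k\le n$, such that
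\begin{itemize}
\item the sets $a_j$ are pairwise disjoint, and disjoint from $\tr(\pi)$ for all $\pi\in P$;
\item if $\dm\psi\in s$, then $\psi$ is in some $s_j$ or in the type of a member of~$P$.
\end{itemize}
\end{description}
\end{defi}

\begin{lem}[free construction]\label{lem-free}
If $\varphi$ has a certificate, then $\varphi$ is satisfiable.
\end{lem}
\begin{proof}
Starting from~$B$ we add elements, never adding an edge between two existing elements. So the profile of an element never changes. We maintain the following invariant: the structure is a finite typed partial plane, the profile of each element is in~$\cP$, and each element is saturated or realises a seed in~$\cL$. In particular the core elements are saturated. There are two kinds of step.

\emph{Saturating an element.} Let $z$ be unsaturated, so it realises some $(s,P)\in\cL$. Take the seeds given by~(C3). For each~$j$ in turn add an element~$w_j$ of type~$s_j$, adjacent to~$z$ and to the member of~$a_j$ if there is one. If $a_j=\{c\}$, then $z$ and~$c$ had no common neighbour. Indeed, each neighbour of~$z$ either has a profile $\pi\in P$, and $c\notin\tr(\pi)$, or is an earlier~$w_i$, and $c\notin a_i$. So we still have a typed partial plane. Now $z$~is saturated and $w_j$ realises the $j$th seed.

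\emph{Joining two elements.} Let $x,y$ be distinct saturated elements of the same sort without a common neighbour. Their profiles $\pi,\rho$ have disjoint traces, and by~(C1) they are not both in~$F$. Take $(s,\{\pi,\rho\})\in\cL$ from~(C2) and add an element of type~$s$ adjacent to $x$ and~$y$. It realises this seed.

In both cases, every old element that gains a neighbour is saturated after the step. Hence the invariant is preserved.

Let $\Gamma_0=B$. Obtain $\Gamma_{i+1}$ by first saturating all elements of~$\Gamma_i$, and then joining all pairs of distinct elements of~$\Gamma_i$ of the same sort that still lack a common neighbour. The union of the~$\Gamma_i$ is a projective plane, with the quadrangle supplied by~(C1), and all its elements are saturated. No added element has a nominal in its type. So the union is a typed model.
\end{proof}

\section{Small certificates: decidability and the upper bound}\label{sec-upper}

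Fix a typed model~$\Pi$. For each $x\in\Pi$ choose a set $W(x)\subseteq N(x)$ of at most~$n$ \emph{witnesses} which suffice to saturate~$x$. We first select a core in~$\Pi$, and then read off a certificate.

\subsection{Selecting the core}

Say that a set $Q\subseteq\Pi$ \emph{covers} the elements of $Q\cup N(Q)$. We will use the following observation twice.
\begin{equation}\label{eq-cover}
\text{If $m\notin Q$, then $Q$ covers at most $|Q|$ elements of $N(m)$.}
\end{equation}

\begin{lem}[test sets]\label{lem-test}
For every $X\subseteq\Pi$ and $d\geq1$ there is $D\subseteq X$ with $|D|\le d(d+1)+1$ such that every set of at most~$d$ elements that covers~$D$ also covers~$X$.
\end{lem}
\begin{proof}
Choose $D\subseteq X$ maximal subject to $|D|\le d(d+1)+1$ and $|D\cap N(m)|\le d+1$ for all~$m$. We may assume that $X$ has elements of both sorts only in the sense of the following count, which we make for a set of one sort, the only case that we need: each member of a set~$Q$ covers at most $d+1$ elements of~$D$. So if $Q$ covers~$D$ and $|Q|\le d$, then $|D|\le d(d+1)$. By maximality, each $x\in X\setminus D$ lies in some $N(m)$ with $|D\cap N(m)|=d+1$. Then $m\in Q$ by~\eqref{eq-cover}, so $Q$ covers~$x$.
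\end{proof}

\noindent To be explicit: Lem.~\ref{lem-test} is asserted, and will be used, only for sets~$X$ whose elements all have the same sort.

\medskip
Put $r=2n+2$ and $\sigma=t^2(r^2+1)(r+1)$. Let $F_0$ consist of the elements named by nominals, an element whose type contains~$\varphi$, a quadrangle and, for each type~$v$, a test set~$D_v$ for the set of all elements of type~$v$, with $d=\sigma+r$. Then $|F_0|\le 2^{O(n)}$.

Besides the core~$F$ we select a much smaller set $S\subseteq F$ with $\cl(S)\subseteq F$. Informally, a core element outside~$S$ can be exchanged for another of the same type when it is needed as a witness. The \emph{colour} of $x\notin F$ is
\[
\chi(x)=(\tp(x),N(x)\cap S).
\]
Its second component has at most one element, since $\cl(S)\subseteq F$. For types $s,v$ let
\[
A_{s,v}=\{c\in\Pi\setminus S\mid \tp(c)=v,\text{ and } N(x)\cap F\subseteq\{c\}\text{ for some $x\notin F$ of type $s$}\}.
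\]

\begin{lem}[core]\label{lem-core}
There are sets $S,F\subseteq\Pi$ with $F_0\cup\cl(S)\subseteq F$ and $|F|\le\exp_3(O(n))$ that satisfy the following.
\begin{description}
\item[(S1)] Let $y\notin F$, and let $p$ be an element of the same sort (possibly $p=y$) such that $N(p)\cap N(y)\cap F=\emptyset$. Then there is $y'\notin F\cup\{p\}$ with $\chi(y')=\chi(y)$ such that $p\cdot y'\notin F$ and $N(p\cdot y')\cap F\subseteq\{p\}$.

\item[(S2)] If $z,w\notin F$ are adjacent, then there are adjacent $z',w'\notin F$ with $\chi(z')=\chi(z)$, $\chi(w')=\chi(w)$ and $|N(w')\cap F|\le1$.

\item[(S3)] If $c\in A_{s,v}$, $|Q|\le r$ and $N(c)\cap Q\cap S=\emptyset$, then some element of $A_{s,v}\cap F$ is not covered by~$Q$.
\end{description}
\end{lem}
\begin{proof}
Let (S3$^-$) be (S3) with $A_{s,v}$ in place of $A_{s,v}\cap F$. Start with $S=\emptyset$ and $F=F_0$. As long as one of (S1), (S2), (S3$^-$) fails, choose a failing instance and put
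\[
E=\{p\},\qquad E=\emptyset,\qquad E=Q\cup\{c\},
\]
respectively. Then \emph{repair} the failure: replace $F$ by $\cl(\cl(F\cup E))$ and, in the third case only, replace $S$ by $S\cup E$. This preserves $\cl(S)\subseteq F$. We bound the number of repairs of each kind.

\emph{Failures of \textup{(S3$^-$)}.} Fix $s,v$. The set $A_{s,v}$ can only shrink as $S$ and~$F$ grow. Let $Q_1$ be the set involved in the first repaired failure for $s,v$. It covers $A_{s,v}$ and is put into~$S$, so afterwards $A_{s,v}\subseteq N(Q_1)$. Consider a later failure, at $c$ and~$Q$, and charge it to some $m\in Q_1$ adjacent to~$c$. Since $m\in N(c)\cap S$, we have $m\notin Q$. As $Q$ covers $A_{s,v}$, \eqref{eq-cover}~gives $|A_{s,v}\cap N(m)|\le r$, and the repair removes~$c$ from this set. So each~$m$ is charged at most $r$~times. Hence there are at most $t^2(r^2+1)$ repairs of this kind, and $|S|\le\sigma$ throughout.

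It follows that at most $\kappa=t(\sigma+1)$ colours ever occur. Once a colour $(s,e)$ has occurred we have $e\subseteq S$, and from then on the set of elements outside~$F$ with that colour can only shrink.

\emph{Failures of \textup{(S2)}.} If (S2) fails for a pair of colours, then for every adjacent pair $z',w'\notin F$ with these colours we have $w'\in\cl(F)$. After the repair there is no such pair. So there are at most $\kappa^2$ repairs of this kind.

\emph{Failures of \textup{(S1)}.} Fix a colour, and let $Y$ denote the current set of elements outside~$F$ with that colour. Suppose that (S1) fails at~$p$ and $y\in Y$. For each $y'\in Y\setminus\{p\}$, the element $p\cdot y'$ is in~$F$ or has a neighbour in $F\setminus\{p\}$. Therefore
\begin{equation}\label{eq-fail}
p\cdot y'\in\cl(F\cup\{p\})\quad\text{for all }y'\in Y\setminus\{p\}.
\end{equation}
Let the first three repaired failures for this colour be at $p_1,p_2,p_3$. After the first repair, $p_1\in F$ and $p_1\cdot y'\in F$ for all $y'\in Y$. So the hypothesis of~(S1) forces $p_2\neq p_1$. By~\eqref{eq-fail}, the second repair puts into the core every $y'\in Y\setminus\{p_2\}$ with $p_1\cdot y'\ne p_2\cdot y'$, because $y'$ is the common neighbour of these two elements. It also puts $p_2$ and $m=p_1\cdot p_2$ into the core. So afterwards $Y\subseteq N(m)$ and $m\in F$. The hypothesis of~(S1) now forces $p_3\notin N(m)$. Thus $y'=m\cdot(p_3\cdot y')$ for all $y'\in Y$, and by~\eqref{eq-fail} the third repair makes~$Y$ empty. So there are at most $3\kappa$ repairs of this kind.

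The process therefore stops after $2^{O(n)}$ repairs. Each repair turns a core of size~$f$ into one of size at most $(f+r+1)^4$. Hence $|F|\le\exp_3(O(n))$ at the end.

It remains to derive (S3) from (S3$^-$). Let $c'\in A_{s,v}$ be uncovered by~$Q$, and suppose that $c'\notin F$. The element~$x$ that witnesses $c'\in A_{s,v}$ then has no neighbour in~$F$. So $A_{s,v}$ contains every element of type~$v$ outside~$S$. Let $Q'$ consist of~$Q$ and the elements of~$S$ of type~$v$. Then $|Q'|\le r+\sigma$ and $Q'$ does not cover~$c'$. Hence $Q'$ fails to cover some element of $D_v\subseteq F$, and this element is as required.
\end{proof}

\subsection{From the core to a certificate}

Fix $S$ and~$F$ as in Lem.~\ref{lem-core}. No element outside~$F$ has a nominal in its type. We will repeatedly use the following fact, which holds because the only common neighbour of $x$ and~$y$ is~$z$.
\begin{equation}\label{eq-sib}
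\text{If $x,y$ are distinct neighbours of $z\notin F$, then $N(x)\cap N(y)\cap S=\emptyset$.}
\end{equation}

\begin{defi}[admissible profile]
An element of~$F$ \emph{represents} itself. An element $x\notin F$ \emph{represents} the profile $(s,a)$ if $\tp(x)=s$, $N(x)\cap F\subseteq a$ and $N(x)\cap S=a\cap S$. A profile is \emph{admissible} if it is the profile of an element of~$\Pi$, or it has the form $(s,a)$ with $|a|\le1$ and is represented by some element.
\end{defi}

Every admissible profile is represented. If $s,v$ have opposite sorts and $c\in A_{s,v}\cap F$, then $(s,\{c\})$ is admissible. There are at most $|\cl(F)|+t(|F|+1)$ admissible profiles.

\begin{defi}[live seed]
A \emph{guide} for a seed $(s,P)$ is an element $z\in\Pi\setminus F$ with $\tp(z)=s$ and $N(z)\cap S=P\cap S$, such that each $w\in W(z)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $w$ has the type of a member of~$P$;
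\item[(b)] $w\notin F$, and $N(w)\cap S\cap\tr(\pi)=\emptyset$ for all $\pi\in P$.
\end{enumerate}
The seed is \emph{live} if it has a guide, and its profile and all members of~$P$ are admissible.
\end{defi}

\begin{lem}[seeds found in $\Pi$]\label{lem-found}
Let $z\notin F$ have at most one neighbour in~$F$. Let $P$ be a set of one or two admissible profiles with $P\cap F=N(z)\cap F$. Suppose that for each $\pi\in P$ there is $x_\pi\in N(z)$ with $\tp(x_\pi)=\tp(\pi)$ and $N(x_\pi)\cap S=\tr(\pi)\cap S$. Then $(\tp(z),P)$ is a live seed.
\end{lem}
\begin{proof}
The types are compatible because $x_\pi\in N(z)$, and the profile of the seed is that of~$z$. We claim that $z$ is a guide. A witness of~$z$ that lies in~$F$ or equals some~$x_\pi$ satisfies~(a). Any other witness satisfies~(b) by~\eqref{eq-sib}.
\end{proof}

\begin{lem}[joins]\label{lem-joins}
If $\pi,\rho$ are admissible profiles of the same sort with disjoint traces, and $\rho\notin F$, then some seed $(s,\{\pi,\rho\})$ is live.
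\end{lem}
\begin{proof}
Let $p$ and~$y$ represent $\pi$ and~$\rho$. Then $N(p)\cap N(y)\cap F\subseteq\tr(\pi)\cap\tr(\rho)=\emptyset$. Take $y'$ from~(S1) and put $z=p\cdot y'$. We have $N(z)\cap F=\{p\}\cap F=\{\pi,\rho\}\cap F$. Apply Lem.~\ref{lem-found} with $x_\pi=p$ and, if $\rho\ne\pi$, with $x_\rho=y'$.
\end{proof}

\begin{lem}[witnesses]\label{lem-wit}
The set of live seeds satisfies \textup{(C3)}.
\end{lem}
\begin{proof}
Let $(s,P)$ be live, with profile~$\zeta$ and guide~$z$. Let $w_1,\dots,w_k$ be the distinct witnesses of~$z$ that do not satisfy~(a), and put $s_j=\tp(w_j)$. The second requirement of~(C3) holds by this choice. Each~$w_j$ satisfies~(b). By~(S2) there are adjacent $z_j,u_j\notin F$ with
\[
\chi(z_j)=\chi(z),\qquad\chi(u_j)=\chi(w_j),\qquad|N(u_j)\cap F|\le1.
\]
Note that $N(z_j)\cap S=P\cap S=\tr(\zeta)\cap S$. We now choose the sets~$a_j$.

\emph{Case 1: $N(u_j)\cap F\subseteq S$.} Put $a_j=N(u_j)\cap F$, which equals $N(w_j)\cap S$. These sets are pairwise disjoint by~\eqref{eq-sib}, and disjoint from the traces of the members of~$P$ by~(b).

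\emph{Case 2: $N(u_j)\cap F=\{c\}$ with $c\notin S$.} We treat these indices one after another. Let $Q$ consist of:
\begin{enumerate}
\item[(i)] for each $\pi\in P$, an element of~$\Pi$ with profile~$\pi$ if there is one, and otherwise the member of $\tr(\pi)$, if any;
\item[(ii)] the members of the sets~$a_i$ already chosen in Case~2;
\item[(iii)] the members of $N(w)\cap S$, for all $w\in W(u_j)\setminus F$.
\end{enumerate}
Then $|Q|\le 2+n+n=r$, and $Q$ covers $\tr(\pi)$ for every $\pi\in P$.

We check that $N(c)\cap Q\cap S=\emptyset$. The elements in~(ii) and the members of the traces $\tr(\pi)$ have the same sort as~$c$, so they are not adjacent to it. An element of~$S$ whose profile is in~$P$ lies in $P\cap S\subseteq N(z_j)$. So a member of $N(c)\cap Q\cap S$ would be adjacent to~$z_j$ or to some $w\in W(u_j)\setminus F$. These are neighbours of~$u_j$ outside~$F$, hence distinct from~$c$. This contradicts~\eqref{eq-sib}.

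The element~$u_j$ shows that $c\in A_{s_j,\tp(c)}$. By~(S3) there is $c'\in A_{s_j,\tp(c)}\cap F$ that is not covered by~$Q$. Put $a_j=\{c'\}$. By (i) and~(ii), $a_j$ is disjoint from the traces of the members of~$P$ and from the earlier sets of Case~2. It is disjoint from the sets of Case~1 because $c'\notin S$.

It remains to show that $(s_j,\{\zeta\}\cup a_j)$ is a live seed. The type~$s_j$ is compatible with $s=\tp(\zeta)$ and with the type of the member of~$a_j$, since $u_j$ has neighbours of these types. The profile~$\zeta$ is admissible by assumption. The profile $(s_j,a_j)$ is that of~$u_j$ in Case~1, and is admissible by the choice of~$c'$ in Case~2.

We claim that $u_j$ is a guide. In both cases $N(u_j)\cap S=a_j\cap S$. Let $w\in W(u_j)$. If $w\in F$, then $w$ has the type of the member of~$a_j$. If $w=z_j$, then $w$ has the type of~$\zeta$. Otherwise we verify~(b). The set $N(w)\cap S$ is disjoint from $\tr(\zeta)$ by~\eqref{eq-sib}, applied to $w$ and~$z_j$. It is also disjoint from the trace of the member of~$a_j$. In Case~1 this is again~\eqref{eq-sib}, and in Case~2 it holds because $c'$ is not adjacent to any element in~(iii).
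\end{proof}

\begin{thm}\label{thm-upper}
A hybrid formula of length~$n$ is satisfiable iff it has a certificate of size at most $\exp_3(O(n))$. Hence satisfiability of hybrid formulae is in \TNE.
\end{thm}
\begin{proof}
($\Leftarrow$) is Lem.~\ref{lem-free}.

($\Rightarrow$) Take $\Pi$, $S$ and~$F$ as above, and let $\cL$ be the set of live seeds. To obtain~$B$, start from the subgraph of~$\Pi$ induced on $\cl(F)$. For each $x\in\cl(F)$ and $w\in W(x)\setminus\cl(F)$, add a new element~$w_x$ of type $\tp(w)$ whose set of neighbours is $\{x\}\cup(N(w)\cap F)$.

Since $w\notin\cl(F)$, it has at most one neighbour in~$F$. So if $w_x$ has two neighbours, they are $x\notin F$ and some $c\in F$, and $w=x\cdot c$. Then $x$ and~$c$ have no common neighbour in $\cl(F)$, and the pair $(x,c)$ determines~$w_x$. Hence $B$ is a typed partial plane. The elements of $\cl(F)$ are saturated in~$B$ and have the same profiles as in~$\Pi$. The element~$w_x$ has the profile of~$w$, and it realises a live seed by Lem.~\ref{lem-found} with $z=w$. The rest of~(C1) holds because $F_0\subseteq F$ and $\cl(F)\subseteq B$. All profiles in~$\cP$ are admissible, so (C2) follows from Lem.~\ref{lem-joins}. Condition~(C3) is Lem.~\ref{lem-wit}.

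The size of this certificate is polynomial in $|F|$, $t$ and~$n$. An algorithm can guess it, together with the seeds required in~(C3), and verify the conditions in time polynomial in its size.
\end{proof}

\section{Counting with modal formulae}\label{sec-count}

We turn to the lower bound. The statements constructed below must have their intended consequences in every projective plane, but they need to be satisfied in only one. We use an existentially closed partial plane~$\Omega$, which exists because partial planes are defined by universal sentences. (These structures are studied in~\cite{ConKru19}.) Being existentially closed means the following.
\begin{quote}
Let $\Omega$ be an induced subgraph of a partial plane~$\Gamma$, and let $E\subseteq\Gamma$ be finite. Then $E$ embeds into~$\Omega$ as an induced subgraph, by a sort-preserving map that fixes $E\cap\Omega$.
\end{quote}
It follows at once that $\Omega$ is a projective plane and contains an induced copy of every finite partial plane. A copy of a finite projective plane in~$\Omega$ is closed under the joins and meets of~$\Omega$.

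Each statement below has some displayed arguments. Its other variables and nominals are auxiliary, and are chosen fresh at every use. We call the statement \emph{realisable} for given subsets of~$\Omega$ as arguments if the auxiliary symbols can be interpreted in~$\Omega$ so that it is true. A conjunction of realisable statements is therefore realisable.

\subsection{Comparison, sums and products}

\begin{defi}[numeral]
A set is \emph{flat} if it is contained in $N(a)$ for some element~$a$. A \emph{numeral} is a finite flat set.
\end{defi}

The plane~$\Omega$ contains numerals of every size and of both sorts.

\begin{lem}[comparison]\label{lem-compare}
There is a statement $X\preceq Y$, for arguments of any sorts, which implies that $X$ is flat and $|X|\le|Y|$. It is realisable whenever $X$ is a numeral and $|X|\le|Y|$.
\end{lem}
\begin{proof}
Let $k=6$ if $X,Y$ have the same sort, and $k=5$ otherwise. Put $X_0=X$ and $X_k=Y$. Using auxiliary variables $X_1,\dots,X_{k-1}$ and nominals $a_0,\dots,a_{k-1}$, state
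\[
X_i\subseteq\dm a_i\cap\dm(X_{i+1}\setminus a_i)\qquad(0\le i<k).
\]
If this holds, then each element of~$X_i$ has a neighbour in $X_{i+1}$ other than~$a_i$. Distinct elements of~$X_i$ have no common neighbour except~$a_i$. So $|X_i|\le|X_{i+1}|$.

For realisability, choose $a_0$ with $X\subseteq N(a_0)$ and an injection $f\colon X\to Y$. Extend $\Omega$ by new elements $a_1,\dots,a_{k-1}$ and, for each $x\in X$, by a path $x,x_1,\dots,x_{k-1},f(x)$ with new inner elements, making $x_i$ adjacent to~$a_i$. Since $\Omega$ is existentially closed, it suffices to check that no $4$-cycle arises.

A cycle of new elements passes through at least two of the~$a_i$, and these are at distance at least~$3$ from each other. A $4$-cycle with both old and new elements contains a maximal run of at most three new elements. The ends of the run have the form $x_1$ or~$x_{k-1}$. Each such element has just one old neighbour, and no two of them are adjacent, so the run has three elements. As $k\geq5$, its ends are $x_1,x'_1$ or $x_{k-1},x'_{k-1}$ with $x\ne x'$. But then their old neighbours differ, so the cycle does not close.
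\end{proof}

We write $X\approx Y$ for the conjunction of $X\preceq Y$ and $Y\preceq X$.

\begin{lem}[arithmetic]\label{lem-arith}
Let $f,g$ be polynomials with coefficients in~$\mathbb{N}$. There is a statement with arguments $X_1,\dots,X_k$ which, for finite arguments, implies
\[
f(|X_1|,\dots,|X_k|)\le g(|X_1|,\dots,|X_k|),
\]
and which is realisable for all numerals that satisfy this inequality.
\end{lem}
\begin{proof}
The constants $0$ and~$1$ are given by $\bot$ and by a nominal. We give statements for $|Z|=|X|+|Y|$ and $|Z|=|X||Y|$ that imply these equations when $X,Y$ are finite, and are realisable for all numerals that satisfy them. The lemma then follows by evaluating $f$ and~$g$ with auxiliary variables and comparing the results by~$\preceq$.

For the sum, state $X'\approx X$, $Y'\approx Y$, $X'\cap Y'=\emptyset$ and $Z\approx X'\cup Y'$. To realise this, take $X'$ and~$Y'$ inside a single numeral.

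For the product, first use sums to obtain~$T$ with $|T|=2|X|+2|Y|+2$. Take a line nominal~$\ell$ and state that $h,v,e$ name three distinct points on it. Writing $G$ for $\dm H\cap\dm V$, state also
\begin{gather*}
H\subseteq\dm h\setminus\ell,\qquad V'\subseteq V\subseteq\dm v\setminus\ell,\qquad D\subseteq\dm\ell\setminus(h\cup e),\\
V'\approx X,\qquad H\approx Y,\qquad V\preceq T,\qquad V\preceq D,\\
\dm(\dm D\cap\dm G)\cap\dm H\subseteq G,\qquad Z\approx\dm e\cap\dm(\dm H\cap\dm V').
\end{gather*}
Suppose that these hold and $X,Y$ are finite. Then $G$ is a finite grid of points off~$\ell$, and each line of~$H$ carries exactly $|V|$ of them. We claim that no line through~$e$ contains two distinct points $p,p'\in G$. This is clear if $p,p'$ lie on the same line of~$H$. Otherwise let $m\in H$ pass through~$p'$, so $p$ is not on~$m$. The lines $p\cdot d$ with $d\in D$ meet~$m$ in distinct points, and by the last inclusion these points are in~$G$. As $|D|\ge|V|$, one of them is~$p'$. So $p\cdot p'$ meets~$\ell$ in a point of~$D$, and $e\notin D$. This proves the claim. Consequently $|Z|=|\dm H\cap\dm V'|=|X||Y|$.

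For realisability, choose a power of two $q\ge2$ with $|X|,|Y|\le q\le|T|$. Work in a copy in~$\Omega$ of the projective plane over $\mathbb{F}_{q^2}$, with affine coordinates $x,y$ and with $\ell$ at infinity. Let $V$ consist of the lines $x=\alpha$ with $\alpha\in\mathbb{F}_q$, and let $V'$ consist of $|X|$ of them. Let $H$ consist of $|Y|$ of the lines $y=\beta$ with $\beta\in\mathbb{F}_q$. Let $D$ consist of the directions of the vectors $(\gamma,1)$ with $\gamma\in\mathbb{F}_q$. Finally, let $h,v,e$ be the directions of $(1,0)$, $(0,1)$ and $(\theta,1)$, where $\theta\notin\mathbb{F}_q$. A line through a point of~$G$ with direction in~$D$ meets each line of~$H$ in a point with coordinates in~$\mathbb{F}_q$, so the last inclusion holds. By the argument above, $\dm e\cap\dm(\dm H\cap\dm V')$ is a numeral of size $|X||Y|$. All the comparisons are realisable by Lem.~\ref{lem-compare}.
\end{proof}

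\subsection{Large finite sets}

Lem.~\ref{lem-arith} applies only to sets that are already known to be finite. We now force finiteness while leaving room for very large sets.

\begin{lem}[finiteness]\label{lem-fin}
For each $n\ge1$ there is a statement $\st{Fin}_n(X)$, computable in time polynomial in~$n$, which implies that $X$ is finite. It is realisable for every numeral~$X$ with $|X|\le\exp_3(n)$.
\end{lem}
\begin{proof}
Take point nominals $o_1,\dots,o_4$, line nominals $l_1,\dots,l_7$, and line variables $M_1,\dots,M_4$ and $B_1,\dots,B_{n+3}$. The values of the~$B_k$ at a line form a binary number, the \emph{rank} of the line. State that the~$M_i$ are pairwise disjoint and that $M_i\subseteq\dm o_i$.

Call a point \emph{ordinary} if it differs from all the~$o_i$. An ordinary point lies on at most one line of~$M_i$, and the formulae $\dm(M_i\land B_k)$ give the digits of the rank of that line. So there is a point formula $L_{ji}$ of polynomial length which, at an ordinary point, says that the point lies on a line of~$M_j$ and on a line of~$M_i$, and that the former has the smaller rank. State $X\preceq M_1$ and, for each~$i$,
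\[
M_i\subseteq l_1\lor\dots\lor l_7\lor\dm\Bigl(\lnot o_1\land\dots\land\lnot o_4\land\bigvee_{j\ne k}(L_{ji}\land L_{ki})\Bigr).
\]
Suppose that these hold, and let $M=M_1\cup\dots\cup M_4$. Apart from $l_1,\dots,l_7$, every line of~$M$ joins some~$o_i$ to the meet of two distinct lines of~$M$ of smaller rank. By induction, $M$ has finitely many lines of each rank. So $M$ and~$X$ are finite.

For realisability, let $K=\mathbb{F}_2(\theta)$ be the field with $\exp_3(n)$ elements, so $\theta$ has degree $2^{2^n}$. Work in a copy in~$\Omega$ of the projective plane over~$K$. Let $o_1,o_2,o_3$ be the points at infinity of the lines $x=0$, $y=0$ and $x+y=0$, and let $o_4$ be the origin. Let $\cM_0=\{l_1,\dots,l_7\}$ consist of the line $x=y$ and the lines $x=\alpha$ and $y=\alpha$ for $\alpha\in\{0,1,\theta\}$. Obtain $\cM_{i+1}$ from~$\cM_i$ by adding the lines $p\cdot o_1,\dots,p\cdot o_4$ for each ordinary point~$p$ on two lines of~$\cM_i$.

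Say that $\alpha\in K$ is \emph{built} by stage~$i$ if the lines $x=\alpha$ and $y=\alpha$ are in~$\cM_i$. If $\alpha,\beta$ are built by stage~$i$, then $\alpha+\beta$ and $\alpha\beta$ are built by stage $i+3$. To see this we may assume that the result is non-zero. For the sum, the point $(\alpha,\beta)$ yields the line $x+y=\alpha+\beta$, and the points $(\alpha+\beta,0)$ and $(0,\alpha+\beta)$ then yield the two required lines. For the product, the points $(1,\alpha)$, $(\beta,\alpha\beta)$ and $(\alpha\beta,\alpha\beta)$ successively yield the lines $y=\alpha x$, $y=\alpha\beta$ and $x=\alpha\beta$.

A polynomial in~$\theta$ over~$\mathbb{F}_2$ of degree below $2^{j+1}$ has the form $f_0+\theta^{2^j}f_1$ with $f_0,f_1$ of degree below~$2^j$. By induction, $\theta^{2^j}$ and all such polynomials of degree below~$2^j$ are built by stage~$6j$. So all of~$K$ is built by stage $6\cdot2^n<2^{n+3}$. Put each line of $\cM_{6\cdot2^n}$ into~$M_i$ for the least~$i$ such that it passes through~$o_i$, and let its rank be the stage at which it first appears. Two distinct lines through an ordinary point cannot belong to the same~$M_j$, so the displayed inclusions hold. Finally $M_1$ contains all the lines $x=\alpha$, so $X\preceq M_1$ is realisable.
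\end{proof}

\section{From triangles to tilings: the lower bound}\label{sec-lower}

Let $A$ and~$B$ be disjoint sets of points. A set~$R$ of lines defines a relation between them, which holds of $a$ and~$b$ when $a\cdot b\in R$. Conditions on one or two points at a time are easy to express. To define a grid we need conditions on three points, and we obtain them by counting.

\begin{defi}[general position]
Consider finitely many pairwise disjoint numerals of points in~$\Omega$, called \emph{blocks}. A \emph{cross line} is a line joining points of two different blocks. The blocks are in \emph{general position} if each cross line contains exactly two points of their union, and no point outside their union lies on three cross lines.
\end{defi}

Blocks of any prescribed sizes exist in general position. Take the points of the blocks, one line for each block, one line for each pair of points from different blocks, and one further point for each two lines of the latter kind that do not yet meet. This is a finite partial plane. Any induced copy of it in~$\Omega$ will do, since any two cross lines meet within the copy.

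\begin{lem}[triangles]\label{lem-tri}
For pairwise disjoint sets of points $A,B,C$ and a set of lines~$O$, call $(a,b,c)\in A\times B\times C$ \emph{monochromatic} if the lines $a\cdot b$, $b\cdot c$, $c\cdot a$ are all in~$O$ or all outside~$O$. There is a statement $\st{Tri}(A,B,C,O)$ such that:
\begin{enumerate}
\item if it holds and $A,B,C$ are finite and pairwise disjoint, then no triple is monochromatic;
\item it is realisable if $A,B,C$ are blocks in general position and no triple is monochromatic.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ range over $A,B,C$, and let $E',E''$ denote the other two sets. Put $O^1=O$ and $O^0=\lnot O$, and define the formulae
\[
L^\varepsilon_{EE'}=\dm E\cap\dm E'\cap O^\varepsilon,\qquad
Z_E=\lnot E\cap\bigcup_{\varepsilon\in\{0,1\}}\bigl(\dm L^\varepsilon_{EE'}\cap\dm L^\varepsilon_{EE''}\bigr).
\]
Take auxiliary variables $X^\varepsilon_{EE'}=X^\varepsilon_{E'E}$ and $Y_E$. State that $\dm A\cap\dm B\cap\dm C=\emptyset$, that $X^\varepsilon_{EE'}\preceq L^\varepsilon_{EE'}$ and $Y_E\preceq Z_E$, and, using Lem.~\ref{lem-arith}, that
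\begin{gather}
|E||E'|\le|X^0_{EE'}|+|X^1_{EE'}|\quad\text{for each of the three pairs},\label{eq-edges}\\
\sum_E\sum_\varepsilon|X^\varepsilon_{EE'}||X^\varepsilon_{EE''}|\le|A||B||C|+\sum_E|Y_E|.\label{eq-angles}
\end{gather}

(1) The sets $L^\varepsilon_{EE'}$ are finite. No line meets all of $A,B,C$, so $L^\varepsilon_{EE'}$ and $L^\varepsilon_{EE''}$ are disjoint, and $Z_E$ is finite too. Hence all the arguments in \eqref{eq-edges} and~\eqref{eq-angles} are finite, and these inequalities are true. The map $(x,y)\mapsto x\cdot y$ sends $E\times E'$ onto $L^0_{EE'}\cup L^1_{EE'}$. By~\eqref{eq-edges} it is a bijection, and $|X^\varepsilon_{EE'}|=|L^\varepsilon_{EE'}|$.

Let $U_E=\bigcup_\varepsilon L^\varepsilon_{EE'}\times L^\varepsilon_{EE''}$. The left side of~\eqref{eq-angles} is $\sum_E|U_E|$. Let $\alpha_E$ be the number of triples for which the two sides at the vertex in~$E$ are both in~$O$ or both outside~$O$. These triples correspond bijectively to the pairs in~$U_E$ that meet in~$E$. The meeting points of the remaining pairs form the set~$Z_E$. Thus
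\begin{equation}\label{eq-U}
|U_E|\ge\alpha_E+|Z_E|.
\end{equation}
As in Goodman's count~\cite{Goo59}, a monochromatic triple contributes~$3$ to $\sum_E\alpha_E$ and any other triple contributes~$1$. If $\mu$ is the number of monochromatic triples, then
\[
\sum_E\alpha_E=|A||B||C|+2\mu.
\]
Since $|Y_E|\le|Z_E|$, the inequalities \eqref{eq-angles} and~\eqref{eq-U} force $\mu=0$.

(2) Choose numerals with $|X^\varepsilon_{EE'}|=|L^\varepsilon_{EE'}|$ and $|Y_E|=|Z_E|$. In general position no line meets all three blocks, and \eqref{eq-edges}~holds with equality. If a pair in~$U_E$ meets outside~$E$, then it meets outside all three blocks, so its meeting point determines the pair. Hence \eqref{eq-U} holds with equality. As $\mu=0$, so does~\eqref{eq-angles}.
\end{proof}

\begin{lem}[composition]\label{lem-comp}
There is a statement $\st{Comp}(A,B,C;R_1,R_2,R_3)$ with the following properties, where $a,b,c$ range over $A,B,C$.
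\begin{enumerate}
\item If it holds and $A,B,C$ are finite and pairwise disjoint sets of points, then $a\cdot b\in R_1$ and $b\cdot c\in R_2$ imply $a\cdot c\in R_3$.
\item It is realisable if $A,B,C$ are blocks in general position and there is a function~$\lambda$ on their union such that $a\cdot b\in R_1$ implies $\lambda(a)=\lambda(b)$, $b\cdot c\in R_2$ implies $\lambda(b)=\lambda(c)$, and $\lambda(a)=\lambda(c)$ implies $a\cdot c\in R_3$.
\end{enumerate}
\end{lem}
\begin{proof}
State $\st{Tri}(A,B,C,O_1)$, $\st{Tri}(A,B,C,O_2)$ and
\[
(\dm A\cap\dm B\cap R_1)\cup(\dm B\cap\dm C\cap R_2)\subseteq O_1\cap O_2,\qquad
(\dm A\cap\dm C)\setminus R_3\subseteq O_1\cup O_2.
\]
A counterexample to~(1) would have all three sides in~$O_1$ or all three in~$O_2$, contrary to Lem.~\ref{lem-tri}.

For~(2), order the range of~$\lambda$ linearly and put
\[
O_1=\{a\cdot b\mid\lambda(a)\le\lambda(b)\}\cup\{b\cdot c\mid\lambda(b)\le\lambda(c)\}\cup\{c\cdot a\mid\lambda(c)<\lambda(a)\}.
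\]
Distinct pairs have distinct cross lines. So a monochromatic triple would satisfy $\lambda(a)\le\lambda(b)\le\lambda(c)<\lambda(a)$ or $\lambda(a)>\lambda(b)>\lambda(c)\ge\lambda(a)$, and there is none. Define $O_2$ in the same way from the reverse order. The two inclusions follow from the assumptions on~$\lambda$.
\end{proof}

A \emph{tile system} consists of a finite set~$\Delta$, relations $\mathcal{H},\mathcal{V}\subseteq\Delta^2$ and an initial tile $d_0\in\Delta$. A \emph{tiling} is a map $\tau\colon\mathbb{N}^2\to\Delta$ with $\tau(0,0)=d_0$ such that $(\tau(x,y),\tau(x+1,y))\in\mathcal{H}$ and $(\tau(x,y),\tau(x,y+1))\in\mathcal{V}$ for all $x,y$. It is \emph{$m$-bounded} if $\tau(x,y)=\tau(\min(x,m),\min(y,m))$ for all $x,y$.

\begin{lem}[tilings]\label{lem-tile}
From a tile system and a number~$n$ in unary one can compute in polynomial time a statement~$\Phi$ such that:
\begin{enumerate}
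\item if $\Phi$ is satisfiable, then there is a tiling;
\item if there is an $m$-bounded tiling with $(m+1)^2\le\exp_3(n)$, then $\Phi$ is satisfiable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ range over $(\mathbb{Z}/2\mathbb{Z})^2$, and put $\mathbf{i}=(1,0)$ and $\mathbf{j}=(0,1)$. Take point variables $A_u$ and $T_d$ ($d\in\Delta$), and line variables $H_u,V_u,D_u$. Let $\Phi$ state the following for all~$u$.
\begin{description}
\item[(T1)] The four sets $A_u$ are pairwise disjoint, and $\st{Fin}_n(A_u)$ holds.
\item[(T2)] Each point of $A_u$ is in exactly one~$T_d$, and $A_{(0,0)}\cap T_{d_0}\ne\emptyset$.
\item[(T3)] $A_u\subseteq\dm(H_u\cap\dm A_{u+\mathbf{i}})\cap\dm(V_u\cap\dm A_{u+\mathbf{j}})$.
\item[(T4)] $H_u\cap\dm(A_u\cap T_d)\cap\dm(A_{u+\mathbf{i}}\cap T_{d'})=\emptyset$ for $(d,d')\notin\mathcal{H}$, and\\
$V_u\cap\dm(A_u\cap T_d)\cap\dm(A_{u+\mathbf{j}}\cap T_{d'})=\emptyset$ for $(d,d')\notin\mathcal{V}$.
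\item[(T5)] $\st{Comp}(A_u,A_{u+\mathbf{i}},A_{u+\mathbf{i}+\mathbf{j}};H_u,V_{u+\mathbf{i}},D_u)$ and
$\st{Comp}(A_{u+\mathbf{j}},A_u,A_{u+\mathbf{i}+\mathbf{j}};V_u,D_u,H_{u+\mathbf{j}})$.
\end{description}

(1) Take a model of~$\Phi$. For $a\in A_u$, call $b\in A_{u+\mathbf{i}}$ a \emph{right successor} of~$a$ if $a\cdot b\in H_u$, and call $a'\in A_{u+\mathbf{j}}$ an \emph{upper successor} of~$a$ if $a\cdot a'\in V_u$. Both exist by~(T3). Suppose that $b$ and~$a'$ are such successors and that $c$ is an upper successor of~$b$. The sets~$A_u$ are finite by~(T1), so Lem.~\ref{lem-comp} applies to~(T5). It gives first $a\cdot c\in D_u$, and then $a'\cdot c\in H_{u+\mathbf{j}}$. So $c$ is a right successor of~$a'$.

Choose $g(0,0)\in A_{(0,0)}\cap T_{d_0}$. Let $g(x+1,0)$ be a right successor of $g(x,0)$, and let $g(x,y+1)$ be an upper successor of $g(x,y)$. By induction on~$y$, each $g(x+1,y)$ is a right successor of $g(x,y)$. By (T2) and~(T4), the condition $g(x,y)\in T_{\tau(x,y)}$ defines a tiling~$\tau$.

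(2) Let $\tau$ be $m$-bounded. Take four blocks $A_u$ in general position in~$\Omega$, each identified with a copy of $\{0,\dots,m\}^2$. Consider the commuting maps
\[
h(x,y)=(\min(x+1,m),y),\qquad v(x,y)=(x,\min(y+1,m)).
\]
Let $H_u$, $V_u$ and $D_u$ consist of the lines that join each $a\in A_u$ to $h(a)\in A_{u+\mathbf{i}}$, to $v(a)\in A_{u+\mathbf{j}}$ and to $hv(a)\in A_{u+\mathbf{i}+\mathbf{j}}$, respectively. Put each point~$a$ of a block into $T_{\tau(a)}$. Then (T2) and~(T3) hold, and (T4) holds because $\tau$ is $m$-bounded. Condition~(T1) is realisable by Lem.~\ref{lem-fin}. The two statements in~(T5) are realisable by Lem.~\ref{lem-comp}. For the first, let $\lambda$ be $hv$, $v$ and the identity on the three blocks in the order listed. For the second, let it be $h$, $hv$ and the identity.
\end{proof}

\begin{thm}\label{thm-lower}
Satisfiability of hybrid formulae is \TNE-hard.
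\end{thm}
\begin{proof}
A problem in \TNE\ is accepted by a nondeterministic machine, with a single one-way infinite tape, all of whose computations on an input~$w$ halt within $\exp_3(p(|w|))$ steps for some polynomial~$p$. We use the standard encoding of computations by tilings (see e.g.~\cite{BGG97}). It yields in polynomial time a tile system in which the initial tile forces the bottom row to describe the initial configuration on~$w$, and each further row describes a successor of the configuration below it. An accepting configuration is its own successor, and a rejecting one has no successor.

If there is a tiling, then $w$ is accepted. If $w$ is accepted, then the tiling given by an accepting computation is $m$-bounded for some $m\le\exp_3(p(|w|))+|w|+O(1)$, since the rows repeat after acceptance and the unused tape is blank. Apply Lem.~\ref{lem-tile} with $n$ a sufficiently large polynomial in~$|w|$.
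\end{proof}

Combining Thm.~\ref{thm-upper} and Thm.~\ref{thm-lower} with Lem.~\ref{lem-translation} gives the main result.

\begin{cor}\label{cor-main}
The modal logic of affine planes is decidable, and its satisfiability problem is \TNE-complete. The same holds for the modal logic of projective planes with one nominal, or with arbitrarily many.
\end{cor}

\section{Conclusion and Future work}

The modal logics of projective and affine planes are both decidable, but their complexities are two exponentials apart. By the nondeterministic time hierarchy theorem~\cite{SFM78} this gap does not depend on any unproved assumption. Both of our bounds come from the same feature of planes: one round of joins and meets can roughly square the size of a finite set. The lower bound shows that a formula can control exponentially many rounds, and the upper bound shows that after exponentially many rounds the rest of a model can be built freely.

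The construction in Lem.~\ref{lem-free} will in general produce an infinite plane. It therefore does not decide validity over \emph{finite} affine planes. The statements of Sec.~\ref{sec-count} have their intended consequences there, but we have shown them to be realisable only in~$\Omega$.

Another question concerns richer languages. A natural next step is to add graded modalities, which can say that a line contains at most two points with a given property. Our construction gives a saturated element new neighbours without restriction, so this extension would need a finer notion of certificate.

\end{document}
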